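\documentclass{article}

\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\BB}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CY}{\mathcal{Y}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}

\begin{document}

\title{Lines, Loops, and the Geometric Bombieri--Lang Conjecture}
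\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Manin \cite{Man63} and Grauert \cite{Gra65} proved that a curve of genus at least two over a complex function field has finitely many rational points unless it is constant. In higher dimension, the geometric Bombieri--Lang conjecture predicts that finitely many constant varieties account for all rational points of a hyperbolic variety. Subvarieties of abelian varieties were treated by Raynaud \cite{Ray83}, Parshin \cite{Par90} and Buium \cite{Bui92}, and hyperbolically embedded families by Noguchi \cite{Nog85,Nog92}.

Xie and Yuan \cite{XY23a} proved the conjecture for hyperbolic varieties finite over abelian varieties. They also proved it for families with hyperbolic fibers over a disc, assuming that a partial height is non-degenerate. Bartsch and Javanpeykar \cite{BJ24} reproved the trace zero case of the first result by Parshin's method. The hyperbolicity assumption in that result was removed by Xie--Yuan \cite{XY23b} for trace zero and by Gao \cite{Gao25} in general; see the survey \cite{Xie26}. These treatments of covers of abelian varieties all rely on Nevanlinna theory, notably on Yamanoi's degeneracy theorem for entire curves \cite{Yam15}.

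This paper gives shorter proofs of both theorems of \cite{XY23a}, at full strength. The proof of the first needs neither heights nor Nevanlinna theory. Beyond textbook algebraic and analytic geometry, its inputs are the Brody lemma and the Lang--N\'eron theorem.

\subsection{The geometric Bombieri--Lang conjecture}

A complex projective scheme is \emph{hyperbolic} if it contains no entire curve, that is, if every holomorphic map from $\CC$ to it is constant. A projective scheme $X$ over a field $K$ is \emph{algebraically hyperbolic} if every rational map from an abelian variety over $\ol K$ to $X_{\ol K}$ is constant. This is the condition $\mathrm{Sp}_{\rm alg}(X)=\emptyset$ of \cite{XY23a}, also called ``groupless''.

Throughout, $K/k$ is a finitely generated extension of fields of characteristic $0$, with $k$ algebraically closed in $K$. A \emph{constant structure} on a projective $K$-variety $Z$ is a pair $(T,\rho)$, where $T$ is a projective $k$-variety and $\rho:T_K\to Z$ is a $K$-morphism identifying $T_K$ with the normalization of $Z$. The hyperbolic case of \cite[Conj.~1.1]{XY23a} reads as follows.

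\begin{conj}\label{conj}
Let $X$ be an algebraically hyperbolic projective variety over $K$, and let $Z$ be the Zariski closure of $X(K)$. There are distinct closed subvarieties $Z_1,\dots,Z_r$ of $Z$, among them all irreducible components of $Z$, with constant structures $(T_i,\rho_i)$ such that
$$X(K)=\bigcup_{i=1}^r\rho_i(T_i(k)).$$
\end{conj}

\subsection{Main results}

\subsubsection*{Hyperbolic covers of abelian varieties}

The first result is \cite[Thm.~1.2]{XY23a}.

\begin{thm}\label{cover}
Conjecture \ref{conj} holds for every algebraically hyperbolic projective variety $X$ over $K$ which admits a finite morphism to an abelian variety $A$ over $K$.
\end{thm}

The field $k$, the transcendence degree of $K/k$, the trace of $A$ and the singularities of $X$ are arbitrary. The morphism need not be surjective.

\subsubsection*{Partial heights}

Let $K=\CC(B)$ for a smooth projective curve $B$, and let $\pi:\CX\to B$ be an integral model of a projective $K$-variety $X$. Let $D\subset B$ be a non-empty Euclidean open set, and let $\omega$ be a real $(1,1)$-form on a neighborhood of $\pi^{-1}(\ol D)$. Following \cite{XY23a}, the \emph{partial height} of $x\in X(K)=\CX(B)$ is
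$$h_{(D,\omega)}(x)=\int_D x^*\omega.$$
Call it \emph{non-degenerate} if it tends to infinity along every sequence in $X(K)$ along which an ample Weil height tends to infinity. The second result is \cite[Thm.~1.5]{XY23a}.

\begin{thm}\label{partial}
Suppose that $\CX_b$ is hyperbolic for all $b\in\ol D$ and that $h_{(D,\omega)}$ is non-degenerate. Then $X$ is algebraically hyperbolic and satisfies Conjecture \ref{conj} with $k=\CC$.
\end{thm}

We do not address the conjecture of Xie and Yuan that positive partial heights are non-degenerate in the absence of rational curves. Nor do we recover the non-hyperbolic results of \cite{XY23b,Gao25}.

\subsection{Ideas of proofs}

\subsubsection*{The results we quote}

Both proofs use the Brody lemma \cite{Bro78,Duv17}.

\begin{thm}[Brody]\label{brody}
Let $\phi_n:\DD\to\PP^N$ be holomorphic maps with $\|\phi_n'(0)\|\to\infty$. Then there are $r_n\to\infty$ and holomorphic maps $p_n:\DD_{r_n}\to\DD$ such that a subsequence of $\phi_n\circ p_n$ converges locally uniformly to a non-constant holomorphic map $\CC\to\PP^N$ with bounded derivative.
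\end{thm}

Theorem \ref{cover} uses the following facts on Chow's trace \cite[Thm.~2.1, \S\S6--7]{Con06}.

\begin{thm}[Lang--N\'eron]\label{LN}
Let $A$ be an abelian variety over $K$ with $K/k$-trace $A_0$. Then $A_{0,K}$ is an abelian subvariety of $A$, and the group $A(K)/A_0(k)$ is finitely generated. For every field extension $k'/k$, this group injects into the corresponding group for $\Frac(K\otimes_kk')/k'$.
\end{thm}

Theorem \ref{partial} uses generic semipositivity; see \cite{Miy87} and \cite[Thm.~9.0.1]{SB92}.

\begin{thm}[Miyaoka]\label{miyaoka}
Let $Y$ be a normal complex projective variety of positive dimension which is not uniruled. Let $C$ be a general complete intersection curve of members of a sufficiently high multiple of an ample class. Then $C$ lies in the smooth locus of $Y$, and $\Omega_Y|_C$ is nef.
\end{thm}

\subsubsection*{Theorem \ref{cover}}

The proof has three steps, each replacing one part of the earlier arguments.

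\begin{enumerate}[(1)]
\item \emph{Very general fibers are hyperbolic.} In \cite{XY23a,BJ24} this is deduced from the theorems of Kawamata \cite{Kaw81} and Yamanoi \cite{Yam15}. We prove it directly. As Green \cite{Gre78} observed, an entire curve with bounded derivative in a complex torus is a line. So one only has to show that a Zariski dense line cannot lift to a ramified cover. If one line lifts, we show that the nearby lifts are cut out by contour integrals. By Chow's theorem all parallel lines then lift, and this excludes ramification.

\item \emph{The image of $X(K)$ in $A(K)/A_0(k)$ is finite.} The height bound in \cite{XY23a} uses Betti forms and the Gauthier--Vigny formula for the canonical height. We follow instead the idea of Parshin \cite{Par90}, used also in \cite{BJ24}, of restricting sections to loops generating the fundamental group of the base. By the Arzel\`a--Ascoli theorem, among infinitely many sections two are close on these loops. Their difference is then divisible by every positive integer, so it lies in $A_0(k)$. This form of Parshin's Kummer argument needs no Kobayashi metric, and it applies to any trace and any dimension of the base.

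\item \emph{Constancy.} One application of the irreducibility of general fibers replaces the Hilbert schemes, resolutions, Albanese varieties and induction on the transcendence degree in \cite[\S4.2]{XY23a}. The finiteness theorems of Kobayashi--Ochiai and Noguchi are not needed.
\end{enumerate}

The statement proved in (1) is known, but we have not found its proof in the literature. It is the main contribution of this paper.

\subsubsection*{Theorem \ref{partial}}

We bound the height and dominate $X$ by a constant variety as Xie and Yuan do. Most of their proof comes after this point. It consists of a foliation argument on singular spaces, a monodromy argument, a comparison with \'etale cohomology, and an appeal to Noguchi's finiteness theorem \cite{Nog92}.

From that argument we keep Noguchi's idea \cite{Nog85} of taking the trace of a vector field. We combine it with a special case of the rigidity theorem of Hwang--Kebekus--Peternell \cite{HKP06}, for which we include a short proof. Their method, like ours, rests on Theorem \ref{miyaoka}. The remaining descent is linear algebra.

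\subsection{Notations and terminology}

Varieties are integral, and ``dense'' means Zariski dense unless stated otherwise. An integral model is a variety, projective and flat over the base, with the given generic fiber. A differential form on a singular variety is locally the restriction of a smooth form on an ambient manifold. We write $\DD_r=\{z\in\CC:|z|<r\}$ and $\DD=\DD_1$. Derivatives of maps to $\PP^N$ are measured in the Fubini--Study metric.

\section{Some preliminary results}

This section collects the facts shared by the two proofs.

\subsection{Constant structures}

The first lemma is standard; compare \cite[\S3]{JX22}.

\begin{lem}\label{basic}
The following hold in characteristic $0$.
\begin{enumerate}[(1)]
\item Algebraic hyperbolicity is unchanged by extension of the base field. It passes from $X$ to every scheme finite over $X$, and it excludes rational curves on $X_{\ol K}$.
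\item If $X$ is an algebraically hyperbolic projective variety over $K$, then the group scheme $\Aut(X)$ is \'etale over $K$. In particular, $X$ has no nonzero vector field.
\end{enumerate}
\end{lem}

\begin{proof}
A non-constant rational map from an abelian variety over an extension of $\ol K$ spreads out over a $\ol K$-variety, and it stays non-constant at a general closed point. The rest of (1) is clear, as an elliptic curve dominates $\PP^1$.

For (2), the group scheme $\Aut(X_{\ol K})$ is smooth by Cartier's theorem. If its identity component is non-trivial, then by Chevalley's theorem it contains $\GG_a$, $\GG_m$ or a nonzero abelian variety. A non-trivial orbit of this subgroup contradicts algebraic hyperbolicity.
\end{proof}

The noetherian induction of \cite[\S2.2]{XY23a} now reduces the conjecture to finding a single constant point in a dense set.

\begin{pro}\label{reduction}
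An algebraically hyperbolic projective variety $X$ over $K$ satisfies Conjecture \ref{conj} if it has the following property.
\begin{itemize}
\item[$(*)$] For every normal variety $Y$ finite over $X$ and every $\Sigma\subset Y(K)$ dense in $Y$, there are a projective $k$-variety $T$ and a $K$-isomorphism $Y\simeq T_K$ under which $\Sigma$ meets $T(k)$.
\end{itemize}
\end{pro}

\begin{proof}
Let $Z\subset X$ be any closed subvariety with $Z(K)$ dense. By $(*)$, it has a constant structure $(T,\rho)$. If $(T',\rho')$ is another one, then $\Isom_k(T,T')$ is \'etale over $k$ by Lemma \ref{basic}, since its base change to $K$ is isomorphic to $\Aut(T_K)$. As $k$ is algebraically closed in $K$, all its $K$-points are $k$-points. Thus the set
$$Z(K)^{\rm c}:=\rho(T(k))$$
depends only on $Z$. The complement $Z(K)\setminus Z(K)^{\rm c}$ is not dense in $Z$, for otherwise its preimage in the normalization would violate $(*)$.

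We claim that for every closed $W\subset X$, the set $W(K)$ is a finite union of sets $Z(K)^{\rm c}$, where the $Z$ include all components of the closure of $W(K)$. Indeed, take these components $Z$, and apply noetherian induction to the closures of the sets $Z(K)\setminus Z(K)^{\rm c}$. The case $W=X$, with repetitions removed, is the conjecture.
\end{proof}

\subsection{Sections near a hyperbolic fiber}

The next lemma is the rescaling argument in the proof of \cite[Thm.~2.7]{XY23a}.

\begin{lem}\label{derivative}
Let $U$ be a complex manifold, and let $\CX\subset\PP^N\times U$ be a closed analytic subset whose fiber $\CX_b$ at a point $b\in U$ is hyperbolic. Then the holomorphic sections $U\to\CX$ have uniformly bounded derivatives on some neighborhood of $b$.
\end{lem}

\begin{proof}
Use coordinates near $b$, and view sections as maps to $\PP^N$. If the lemma fails, there are sections $x_n$, points $b_n\to b$ and unit vectors $e_n$ with $\|(\d x_n)_{b_n}(e_n)\|\geq n^2$. Apply Theorem \ref{brody} to $z\mapsto x_n(b_n+ze_n/n)$. These discs in $U$ shrink to $b$, so the resulting entire curve lies in $\CX_b$, a contradiction.
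\end{proof}

\section{Entire curves on covers of abelian varieties}

In this section we work over $\CC$ and give an elementary proof of the following consequence of \cite{Kaw81,Yam15}.

\begin{thm}\label{hyperbolic}
Let $f:Y\to A$ be a finite morphism from a projective scheme to an abelian variety. If $Y$ is algebraically hyperbolic, then it is hyperbolic.
\end{thm}

\subsection{Reduction to lines}

Write $\exp:\CC^d\to A=\CC^d/\Lambda$ for the universal covering. We deduce the theorem from the following statement.

\begin{pro}\label{lines}
Let $f:Y\to A$ be a finite surjective morphism from a normal variety. Let $v\in\CC^d$ be such that $\exp(\CC v)$ is dense in $A$. If $z\mapsto\exp(zv)$ lifts to a holomorphic map $\CC\to Y$, then $f$ is \'etale.
\end{pro}

\begin{proof}[Proof of Theorem \ref{hyperbolic} by Proposition \ref{lines}]
Let $\phi$ be an entire curve in $Y$, and choose $z_0$ with $\phi'(z_0)\neq0$. Theorem \ref{brody}, applied to $z\mapsto\phi(z_0+nz)$, gives an entire curve $g$ in $Y$ with bounded derivative. As $Y$ is compact, the derivative $(f\circ g)':\CC\to\CC^d$ is bounded. It is a constant $v$ by Liouville's theorem. After translating $f$, we have $f(g(z))=\exp(zv)$.

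The Zariski closure of $\exp(\CC v)$ is an abelian subvariety $A'$. Let $Y'$ be the normalization of the Zariski closure of $g(\CC)$. Then $g$ lifts to $Y'$, and $Y'\to A'$ is finite and surjective. By the proposition it is \'etale. So $Y'$ is an abelian variety of positive dimension, finite over $Y$, a contradiction.
\end{proof}

\subsection{Lifting lines}

We now prove Proposition \ref{lines}. Choose a Zariski closed subset $E\subsetneq A$ such that $f$ is \'etale over $A^\circ=A\setminus E$. Put $Y^\circ=f^{-1}(A^\circ)$ and $\wt E=\exp^{-1}(E)$. By the density of $\exp(\CC v)$, the set $\{z\in\CC:u+zv\in\wt E\}$ is closed and discrete for every $u\in\CC^d$.

Let $\wt Y=Y\times_A\CC^d$, with its proper projection $p:\wt Y\to\CC^d$. It is a closed analytic subspace of some $\CC^m$. To see this, take a line bundle $L$ on $A$ with $f^*L$ very ample. As $\exp^*L$ is trivial, a basis of $H^0(Y,f^*L)$ gives holomorphic functions $s_0,\dots,s_N$ on $\wt Y$, and $(p,s_0,\dots,s_N)$ is a proper injective immersion.

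By a \emph{lift} we mean a holomorphic map $g:\CC\to\wt Y$ such that
$$p(g(z))=p(g(0))+zv.$$
Let $\wt M\subset\wt Y$ be the set of values $g(0)$ of all lifts. It is non-empty by assumption, and it contains the image of every lift. It is $\Lambda$-invariant, hence the preimage of a subset $M\subset Y$.

Since $p$ is proper, the lifts with $g(0)$ in a compact set are locally uniformly bounded. By Montel's theorem, $\wt M$ and $M$ are closed in the Euclidean topology.

\subsubsection*{Step 1: $M\cap Y^\circ$ is analytic in $Y^\circ$}

There is $\eta>0$ with the following property: for every $u\in\CC^d$, some $r\in(1,2)$ satisfies
$$\dist(u+zv,\wt E)>\eta\quad\text{for all }|z|=r.$$
Indeed, for a given $u$ a suitable pair $(r,\eta)$ exists by discreteness. The same pair works on a neighborhood of $u$ and on its $\Lambda$-translates, and $A$ is compact.

Fix a lift $g$ with $u_0=p(g(0))\notin\wt E$. For each $c\in\ZZ[i]$, we get an open disc $\Delta_c$ with center $c$ and radius in $(1,2)$ whose boundary lies in the open set
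$$\Omega_\eta=\{z\in\CC:\dist(u_0+zv,\wt E)>\eta\}.$$
These discs cover $\CC$. Their radii differ by less than the distance between any two centers, so whenever two discs meet, their boundary circles meet. Hence the union of the circles is connected. Join it to $0$ by a path along which $u_0+zv\notin\wt E$. After decreasing $\eta$, one connected component $\Omega$ of $\Omega_\eta$ contains $0$ and all the circles.

Let $\BB\subset\CC^d$ be the open ball of radius $\eta$ about $0$. The map $(z,w)\mapsto u_0+w+zv$ sends $\Omega\times\BB$ into $\CC^d\setminus\wt E$, over which $p$ is an unramified covering. By homotopy lifting, there is a holomorphic map $G:\Omega\times\BB\to\wt Y\subset\CC^m$ with
$$p(G(z,w))=u_0+w+zv,\qquad G(z,0)=g(z).$$
The map $w\mapsto G(0,w)$ is a chart of $\wt Y$ at $g(0)$. We claim that $G(0,w)\in\wt M$ if and only if
\begin{equation}\label{moments}
\int_{\partial\Delta_c}(z-c)^j\,G(z,w)\,\d z=0\qquad\text{for all }c\in\ZZ[i],\ j\geq0.
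\end{equation}

Suppose that a lift takes the value $G(0,w)$ at $0$. By uniqueness of lifting, it equals $G(\cdot,w)$ on the connected set $\Omega$. Then \eqref{moments} follows from Cauchy's theorem.

Conversely, \eqref{moments} says that the Laurent series of $G(\cdot,w)$ on a thin annulus around $\partial\Delta_c$ has no negative terms. It therefore defines a holomorphic map $g_c$ from a disc slightly larger than $\Delta_c$ to $\CC^m$. By the identity theorem, $g_c$ takes values in $\wt Y$ and $p(g_c(z))=u_0+w+zv$. If $\Delta_c$ meets $\Delta_{c'}$, then $g_c$ and $g_{c'}$ both equal $G(\cdot,w)$ near a common point of the two circles, so they agree on their convex common domain. Thus the maps $g_c|_{\Delta_c}$ glue to a lift. It equals $G(\cdot,w)$ on a non-empty open subset of $\Omega$, hence on $\Omega$, and in particular at $0$. This proves the claim.

All the integrals in \eqref{moments} are holomorphic functions of $w$ on the same ball $\BB$, so their common zero set is analytic. Thus the closed subset $M\cap Y^\circ$ of $Y^\circ$ is analytic.

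\subsubsection*{Step 2: $M=Y$}

Since $Y^\circ\to A^\circ$ is a finite covering, $f(M)\cap A^\circ$ is analytic in $A^\circ$. The set $f(M)$ is invariant under translation by $\exp(\CC v)$, and the translates of $A^\circ$ by this group cover $A$. So $f(M)$ is analytic in $A$, and it is algebraic by Chow's theorem. It contains a coset of $\exp(\CC v)$, whence $f(M)=A$.

It follows that $M\cap Y^\circ$ is an analytic subset of dimension $d$ of the connected $d$-dimensional manifold $Y^\circ$. Hence $M\supset Y^\circ$. As $M$ is closed, $M=Y$.

\subsubsection*{Step 3: no ramification}

Suppose that $f$ ramifies along a prime divisor $R\subset Y$. Let $y$ be a general point of $R$, and let $t$ be a reduced local equation of $f(R)$ at the smooth point $f(y)$. Then $f^*t$ vanishes to order at least two along $R$, so its differential vanishes at $y$. Differentiating along a lift through $y$ gives $\d t(v)=0$ at $f(y)$.

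The constant vector field $v$ is therefore tangent to $f(R)$ along a dense open subset. So $f(R)$ contains a small disc in a coset of $\exp(\CC v)$, and hence the whole coset. This contradicts density. Thus $f$ is unramified in codimension one, and it is \'etale by purity of the branch locus. \qed

\section{Hyperbolic covers of abelian varieties}

This section proves Theorem \ref{cover}. It follows from the two statements below.

\begin{pro}\label{cosets}
Let $f:X\to A$ be a finite morphism from an algebraically hyperbolic projective scheme over $K$ to an abelian variety with $K/k$-trace $A_0$. Then the image of $X(K)$ in $A(K)/A_0(k)$ is finite.
\end{pro}

\begin{pro}\label{constancy}
Let $W$ be a projective $k$-variety, and let $f:Y\to W_K$ be a finite morphism from a normal $K$-variety. Let $\Sigma\subset Y(K)$ be dense in $Y$, with $f(\Sigma)\subset W(k)$. Then there are a projective $k$-variety $T$ and an isomorphism $Y\simeq T_K$ under which $\Sigma\subset T(k)$.
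\end{pro}

\begin{proof}[Proof of Theorem \ref{cover} by Propositions \ref{cosets} and \ref{constancy}]
We check property $(*)$ of Proposition \ref{reduction}. Given $(Y,\Sigma)$, let $f:Y\to A$ be the induced finite morphism. By Proposition \ref{cosets}, $f(\Sigma)$ lies in finitely many cosets of $A_0(k)$. After replacing $\Sigma$ by a dense subset and translating $f$, we have $f(\Sigma)\subset A_0(k)$. By density, $f$ factors through $A_{0,K}$. Now apply Proposition \ref{constancy} with $W=A_0$.
\end{proof}

\subsection{Rational points}

We prove Proposition \ref{cosets}. Suppose that $x_1,x_2,\dots\in X(K)$ have distinct images in $A(K)/A_0(k)$.

We may assume $k=\CC$. Indeed, the extension $K/k$ and the countably many data $X,A,f,x_n$ descend to a countable subfield of $k$, which embeds in $\CC$. Both the descent and the base change to $\CC$ preserve our assumptions, by Lemma \ref{basic}(1) and Theorem \ref{LN}.

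Spread out $f$ to a finite morphism $f:\CX\to\CA$ over a smooth variety $U$ with function field $K$, where $\CA\to U$ is an abelian scheme and $\CX\subset\PP^N\times U$ is closed. Every point of $A(K)$ extends to a section over $U$ by Weil's extension theorem \cite[\S8.4, Cor.~6]{BLR90}. So does every point of $X(K)$, since $f$ is finite and $U$ is normal.

\subsubsection*{Choosing loops}

The data $U,\CX,\CA,f$ are defined over a finitely generated field $k_0\subset\CC$. Let $U_0$ be the model of $U$. As in \cite[\S4.1]{XY23a}, call $b\in U(\CC)$ \emph{transcendental} if it lies over the generic point of $U_0$. For such $b$, the schemes $X$ and $\CX_b$ are base changes of one scheme over $k_0(U_0)$. So $\CX_b$ is hyperbolic by Lemma \ref{basic}(1) and Theorem \ref{hyperbolic}.

The non-transcendental points form a countable union of proper Zariski closed subsets. In particular, the transcendental points are dense in the Euclidean topology. Two of them in a coordinate ball can be joined in that ball by a path of transcendental points. Indeed, the complex line through them meets the ball in a disc with only countably many non-transcendental points.

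Fix a transcendental point $b_0$. The group $\pi_1(U,b_0)$ is finitely generated, and by the above it is generated by finitely many loops of transcendental points. Let $\Gamma\subset U$ be the union of these loops.

\subsubsection*{Dividing sections}

By Lemma \ref{derivative}, the sections $x_n$ are equicontinuous on the compact set $\Gamma$. By the Arzel\`a--Ascoli theorem, we may assume that they converge uniformly on $\Gamma$. For large $n$, the section $s=f(x_{n+1})-f(x_n)$ of $\CA$ is then uniformly close to zero on $\Gamma$. The exponential map is a homeomorphism near the zero section, so
$$s|_\Gamma=\exp(u)$$
for a continuous section $u$ of $\Lie(\CA/U)$ over $\Gamma$.

Let $q\geq1$ be an integer. The finite \'etale cover $[q]^{-1}(s(U))\to U$ has the continuous section $\exp(u/q)$ over $\Gamma$. The value of this section at $b_0$ is fixed by our loops, hence by $\pi_1(U,b_0)$. The connected component containing it therefore has degree one over $U$, and so $s\in qA(K)$.

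The class of $s$ in the finitely generated group $A(K)/A_0(\CC)$ is thus divisible by every $q$, and must be zero. This contradicts the choice of the $x_n$. \qed

\subsection{Constancy}

We prove Proposition \ref{constancy}. Replace $W$ by the Zariski closure of $f(\Sigma)\subset W(k)$. Taking the closure of a set of rational points commutes with field extension, so now $W_K=f(Y)$.

Let $F$ be the algebraic closure of $k(W)$ in $K(Y)$. It is finite over $k(W)$, as $K(Y)$ is finitely generated over $k$. Let $T$ be the normalization of $W$ in $F$. Since $K/k$ is regular, $T_K$ is a normal variety. Since $Y$ is normal, $f$ factors through a finite surjective morphism
$$g:Y\longrightarrow T_K.$$
The fibers of $T\to W$ over $k$-points are finite over $k$, and $k$ is algebraically closed in $K$. Hence $g(\Sigma)\subset T(k)$. It remains to prove $\deg g=1$.

Spread out $g$ to a morphism of $k$-varieties $\CY\to T\times_kU$, where $k(U)=K$. By construction, $k(T)$ is algebraically closed in $k(\CY)=K(Y)$. So the generic fiber of $\CY\to T$ is geometrically integral, and the same holds for the fibers $\CY_t$ over a dense open subset of $T$ \cite[Thm.~9.7.7]{EGA}.

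By density, there is $x\in\Sigma$ such that $t=g(x)\in T(k)$ lies in this open set and $g$ is flat over $g(x)$. The $K$-scheme $g^{-1}(g(x))$ is finite of degree $\deg g$. It is integral, being the generic fiber of $\CY_t\to U$, and it has the $K$-point $x$. Therefore $\deg g=1$. \qed

\section{Partial heights and constancy}

This section proves Theorem \ref{partial}, independently of \S3 and \S4. Here $K=\CC(B)$ for a smooth projective curve $B$. The essential statement is the following.

\begin{pro}\label{bounded}
Let $Y$ be a normal, algebraically hyperbolic projective variety over $K$. Let $\Sigma\subset Y(K)$ be dense in $Y$ and of bounded ample Weil height. Then there are a complex projective variety $T$ and an isomorphism $Y\simeq T_K$ under which $\Sigma$ meets $T(\CC)$.
\end{pro}

\begin{proof}[Proof of Theorem \ref{partial} by Proposition \ref{bounded}]
A non-constant rational map from an abelian variety to $X_{\ol K}$ would specialize to such a map to $\CX_b$ for all but finitely many $b\in B$. Its restriction to a general line would give an entire curve in $\CX_b$. As $D$ is infinite, $X$ is algebraically hyperbolic.

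Embed $\CX$ in $\PP^N\times B$. By Lemma \ref{derivative} and compactness, the sections have uniformly bounded derivatives on $\ol D$. The form $\omega$ is bounded on the compact set $\pi^{-1}(\ol D)$, so $h_{(D,\omega)}$ is bounded on $X(K)$. By non-degeneracy, $X(K)$ has bounded height. So does $Y(K)$ for every variety $Y$ finite over $X$. Thus Proposition \ref{bounded} gives property $(*)$, and Proposition \ref{reduction} applies.
\end{proof}

\subsection{Rigidity}

The following lemma is a special case of \cite[Thm.~1.2]{HKP06}.

\begin{lem}\label{rigid}
Let $\varphi:V\to Y$ be a surjective morphism of normal complex projective varieties, with $Y$ algebraically hyperbolic. Then every $\CC$-linear derivation $\xi:\CO_Y\to\varphi_*\CO_V$ is zero.
\end{lem}

\begin{proof}
We may assume $\dim Y>0$. Passing to the Stein factorization and then to a Galois closure, we may assume that $\varphi$ is finite and Galois. The Galois group acts on derivations through $\varphi_*\CO_V$. Let $H$ be the stabilizer of $\xi$.

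We claim that $H$ contains the inertia group of every prime divisor $R\subset V$. Let $\sigma$ lie in this inertia group, and suppose that $\xi'=\sigma\xi-\xi\neq0$. Since $\sigma$ fixes $R$ pointwise, the map $\xi':\varphi^*\Omega_Y\to\CO_V$ takes values in the ideal of $R$. A general curve $C$ as in Theorem \ref{miyaoka} meets $\varphi(R)$ and is not contained in the image of the zero locus of $\xi'$. Let $C'$ be the normalization of a component of $\varphi^{-1}(C)$ meeting $R$; it is finite and surjective over $C$. The induced map $\Omega_Y|_{C'}\to\CO_{C'}$ is nonzero and not surjective. Its image is a quotient line bundle of negative degree, contrary to Theorem \ref{miyaoka}. This proves the claim.

By the claim, $Y_1=V/H\to Y$ is \'etale in codimension one. The derivation $\xi$ takes values in $\CO_{Y_1}$. It extends to a vector field on the \'etale locus in $Y_1$, and then to $Y_1$ by normality. It vanishes by Lemma \ref{basic}.
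\end{proof}

\subsection{Constancy}

We prove Proposition \ref{bounded}. Fix an integral model $\CY\to B$ of $Y$.

\subsubsection*{Constancy 1: a constant variety above $Y$}

The sections in $\Sigma$ have bounded degree for an ample line bundle on $\CY$. They therefore lie in a finite type subscheme of the scheme of sections of $\CY\to B$ \cite{Gro61}. After replacing $\Sigma$ by a subset still dense in $Y$, its closure $S$ in this subscheme is a variety. The evaluation map $S_K\to Y$ is dominant. In particular, $Y$ is geometrically integral.

Let $V$ be a smooth projective variety birational to $S$. A rational map from a smooth variety to a projective variety without rational curves is a morphism \cite[Cor.~1.44]{Deb01}. We thus get a surjective morphism
$$\varphi:V_K\longrightarrow Y.$$
As $\Sigma$ is dense in $S$, the set $\varphi(V(\CC))$ meets $\Sigma$. It suffices to identify $\varphi$ with the base change of a morphism over $\CC$.

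\subsubsection*{Constancy 2: descending the quotient}

Fix a nonzero $\CC$-derivation $\delta$ of $K$; its kernel is $\CC$. It acts through the factor $K$ on the structure sheaves of $V_K$ and $(V\times V)_K$. Since $Y$ is normal, the trace divided by the degree is an $\CO_Y$-linear retraction $\tau:\varphi_*\CO_{V_K}\to\CO_Y$. The map
$$\delta-\tau\circ\delta:\CO_Y\longrightarrow\varphi_*\CO_{V_K}$$
is a derivation which kills $K$. It is zero by Lemma \ref{rigid}, applied over the field $\ol K$, which is abstractly isomorphic to $\CC$. Hence $\delta$ preserves $\CO_Y$.

Consider $Q=V_K\times_YV_K\subset(V\times V)_K$, and let $p_1,p_2$ be the two projections to $V_K$. Near each point of $Q$, its ideal is generated by the functions $p_1^*a-p_2^*a$ for local sections $a$ of $\CO_Y$. So this ideal is stable under $\delta$.

We use a classical fact of differential algebra: for a complex vector space $P$, every $\delta$-stable $K$-subspace $I\subset P\otimes_\CC K$ is defined over $\CC$. Indeed, choose $e_i\in P$ forming a $K$-basis of the quotient by $I$. For $e\in P$, write $e-\sum c_ie_i\in I$ with $c_i\in K$. These elements span $I$. Applying $\delta$ gives $\sum\delta(c_i)e_i\in I$, so all $c_i$ lie in $\CC$.

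Applying this fact on affine open subsets of $V\times V$, we get $Q=Q_{0,K}$ for a closed subscheme $Q_0\subset V\times V$. Spread out $\varphi$ and specialize at a general point $b\in B$. We obtain a surjective morphism $\psi:V\to T$ onto the normal variety $T=\CY_b$, with $V\times_TV=Q_0$.

Thus $\psi_K$ and $\varphi$ have the same geometric fibers. The image of
$$(\psi_K,\varphi):V_K\longrightarrow T_K\times_KY$$
therefore projects bijectively, on geometric points, onto each factor. Both factors are normal and the characteristic is $0$, so both projections are isomorphisms by Zariski's main theorem. This gives an isomorphism $Y\simeq T_K$ under which $\varphi=\psi_K$. Then $T(\CC)=\varphi(V(\CC))$ meets $\Sigma$. \qed

\end{document}
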